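\documentclass[10pt,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\dom}{\operatorname{dom}}

\title{\Large\textbf{Semiselective coideals without p--points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

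\begin{document}

\maketitle
\sloppy

\begin{abstract}
\noindent
We prove in $\mathrm{ZFC}$ that there is a semiselective coideal on $\omega$ which contains no p--point, and in fact no coideal with property $(p)$. Cano, Di Prisco and Hru\v{s}\'ak obtained a semiselective coideal without p--points from the continuum hypothesis and a Suslin tree. Our theorem removes both hypotheses, answers their two questions, and shows that their consistency theorem, according to which every semiselective coideal may contain a selective ultrafilter, is incorrect. We also study that statement for coideals which are proper as forcing notions. This restricted form fails if $2^{\aleph_0}<2^{\aleph_1}$ or if $\omega_2$ is not weakly compact in $L$, and it is consistent relative to a totally indescribable cardinal.
\end{abstract}

\section{Introduction}

Selective coideals were introduced by Mathias in \cite{Mathias} in order to localize the Ramsey property of sets of reals. Farah isolated in \cite{Farah} the weaker notion of semiselectivity, which is exactly what a local version of Ellentuck's theorem requires (see also \cite[Section 7.1]{Todorcevic-book}). Both notions are closely tied to selective ultrafilters. Forcing with a semiselective coideal adds a selective ultrafilter inside it, and Mathias proved that under the continuum hypothesis $\mathrm{CH}$ every selective coideal already contains one (see \cite[Proposition 0.11]{Mathias}).

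\medskip

Whether semiselective coideals contain selective ultrafilters was investigated by Cano, Di Prisco and Hru\v{s}\'ak in \cite{CDH}. They showed that if $\mathrm{CH}$ holds and there is a Suslin tree, then some semiselective coideal contains no p--point \cite[Theorem 5.2]{CDH}. In the opposite direction, \cite[Theorem 6.1]{CDH} asserts that it is consistent that every semiselective coideal contains a selective ultrafilter. They asked whether the Suslin tree can be dispensed with in the first result, and whether the second is compatible with $\mathrm{CH}$ \cite[Questions 6.7 and 6.8]{CDH}.

\medskip

Our main result, Theorem \ref{main}, is that no hypothesis is needed: \textit{$\mathrm{ZFC}$ proves that there is a semiselective coideal containing no p--point}. Such a coideal can be found inside any nowhere maximal selective coideal, and it contains no selective coideal at all. The first question of \cite{CDH} therefore has a positive answer and the second a negative one. It also follows that \cite[Theorem 6.1]{CDH} is incorrect. Its proof uses the claim that forcing with a semiselective coideal is always proper, and our example destroys a stationary subset of $\omega_1$.

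\medskip

The article is organized as follows. Section \ref{prelim} collects the definitions and facts that we need. In Section \ref{representation} we associate a semiselective coideal to every $\sigma$--distributive forcing notion of size at most $\cc$, in such a way that a p--point in the coideal produces a filter meeting $\aleph_1$ prescribed dense sets. Section \ref{zfc} contains the main theorem, together with a proof that p--points cannot be replaced in it by q--points or by discrete ultrafilters. In Section \ref{proper} we consider the statement that every \textit{proper} semiselective coideal contains a selective ultrafilter. We show that it contradicts $\mathrm{CH}$, that it requires a weakly compact cardinal in $L$, and that it is consistent relative to a totally indescribable cardinal. We do not determine its exact consistency strength.

\medskip

The idea of generating the coideal from a copy, inside $([\omega]^\omega,\subseteq^*)$, of a distributive tree without uncountable branches comes from \cite[Section 5]{CDH}. Trees of almost disjoint sets go back to Balcar, Pelant and Simon \cite{BPS}, and a tree of height $\omega$ with $\cc$ successors at each node generates a coideal in \cite[Section 4]{CDU} (compare \cite[Example 2.2]{Farah}). In a Suslin tree the levels are countable, and this obliges a p--point to choose a node on each of them. Our levels have size $\cc$, and the additional ingredient is a way of separating the successors of a node by countably many sets, so that a p--point must still choose one.

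\medskip

Our notation is standard (see \cite{Jech}). We write $[\omega]^\omega$ for the family of infinite subsets of $\omega$, and $A\subseteq^* B$ when $A\setminus B$ is finite. In a forcing notion, $q\leq p$ means that $q$ is stronger than $p$. The numbering of statements from \cite{CDH} is that of the arXiv version.

\section{Semiselective coideals and distributive forcing}\label{prelim}

A \textit{coideal} is a non--empty family $\cH\subseteq[\omega]^\omega$ which is closed under supersets and such that $A\cup B\in\cH$ implies $A\in\cH$ or $B\in\cH$. Thus, coideals are the complements of the ideals on $\omega$ that contain the finite sets. For $A\in\cH$ we put $\cH\rest A=\{B\in\cH : B\subseteq A\}$. We call $\cH$ \textit{nowhere maximal} if each of its members is the union of two disjoint members of $\cH$; for instance, $[\omega]^\omega$ is nowhere maximal. All ultrafilters on $\omega$ are assumed to be non--principal.

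\begin{definition}[\cite{Mathias,Farah}]
Let $\cH$ be a coideal. It is \textit{selective} if for every decreasing sequence $\{A_n\}_{n\in\omega}$ in $\cH$ there is $B\in\cH\rest A_0$ such that $B\setminus(m+1)\subseteq A_m$ for all $m\in B$. It is \textit{semiselective} if for every $A\in\cH$ and every sequence $\{\cD_n\}_{n\in\omega}$ of dense--open subsets of $(\cH,\subseteq)$ there is $B\in\cH\rest A$ such that $B\setminus(m+1)\in\cD_m$ for all $m\in B$.
\end{definition}

We will work with both notions through the following properties of a coideal $\cH$.
\begin{itemize}
\item[$(p)$] For every decreasing sequence $\{A_n\}_{n\in\omega}$ in $\cH$ there is $B\in\cH$ with $B\subseteq^* A_n$ for all $n$.
\item[$(p^w)$] For every $A\in\cH$ and all dense--open sets $\cD_n$ in $(\cH,\subseteq)$, $n\in\omega$, there is $B\in\cH\rest A$ which is almost contained in a member of each $\cD_n$.
\item[$(q)$] For every $A\in\cH$ and every finite--to--one $g:A\to\omega$ there is $B\in\cH\rest A$ on which $g$ is one--to--one.
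\end{itemize}

\begin{proposition}\label{char}
(Farah, Todorcevic; see \cite[Lemmas 7.4 and 7.9]{Todorcevic-book}). A coideal is selective if and only if it satisfies $(p)$ and $(q)$. It is semiselective if and only if it satisfies $(p^w)$ and $(q)$.
\end{proposition}

An ultrafilter is a \textit{p--point} if it satisfies $(p)$, and a \textit{q--point} if it satisfies $(q)$. Hence it is selective exactly when it is both. Note also that $(p)$ says that $(\cH,\subseteq^*)$ is $\sigma$--closed.

\begin{fact}\label{canonical}
If $\cK$ is a selective coideal, $A\in\cK$ and $g\in\omega^\omega$, then $g$ is constant or one--to--one on some member of $\cK\rest A$.
\end{fact}

\begin{proof}
If $g$ is constant on no member of $\cK\rest A$, then the sets $\{k\in A: g(k)\geq n\}$ all belong to $\cK$. By $(p)$, $g$ is finite--to--one on a member of $\cK\rest A$, and then $(q)$ applies.
\end{proof}

A forcing notion is \textit{$\sigma$--distributive} if every countable intersection of dense--open sets is dense. Such a forcing adds no new countable sequences of elements of the ground model, and for separative forcing notions the converse holds as well (see \cite[Chapter 15]{Jech}). The next fact is well known; for its second part see \cite[Lemma 4.1]{Farah}.

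\begin{fact}\label{generic}
\leavevmode
\begin{enumerate}
\item[(1)] If $G$ is generic for a $\sigma$--distributive forcing, then in $V[G]$ every countable subset of $G$ has a lower bound in $G$.
\item[(2)] If a coideal $\cG$ satisfies $(p^w)$, then $(\cG,\subseteq^*)$ is $\sigma$--distributive, and its generic filter is a p--point of the extension which is contained in $\cG$. If $\cG$ is semiselective, this p--point is selective.
\end{enumerate}
\end{fact}

\begin{proof}
(1) A countable $a\subseteq G$ belongs to $V$. By distributivity, the conditions which, for each $p\in a$, either extend $p$ or are incompatible with $p$ form a dense set. A member of $G$ in this set is a lower bound of $a$.

(2) A dense--open subset of $(\cG,\subseteq^*)$ is dense--open in $(\cG,\subseteq)$, so $(p^w)$ gives distributivity. As no reals are added, the generic filter is an ultrafilter by density, and it is a p--point by (1). If $(q)$ holds, another density argument makes it a q--point.
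\end{proof}

We say that a coideal $\cH$ is \textit{proper} if $(\cH,\subseteq^*)$ is a proper forcing notion in the sense of Shelah \cite{Shelah}. Every coideal with property $(p)$ is proper. Recall that proper forcing preserves stationary subsets of $\omega_1$.

\section{Coideals associated with forcing notions}\label{representation}

All our examples come from the following theorem.

\begin{theorem}\label{rep}
Let $\cK$ be a nowhere maximal selective coideal, let $\bP$ be a $\sigma$--distributive forcing notion of size at most $\cc$, and let $\{D_\xi\}_{\xi\in\omega_1}$ be dense--open subsets of $\bP$. Then there is a semiselective coideal $\cH\subseteq\cK$ with the following properties:
\begin{enumerate}
\item[(a)] $(\cH,\subseteq^*)$ is forcing equivalent to an iteration $\bP*\dot\bQ$, where $\dot\bQ$ is forced to be $\sigma$--closed. In particular, $\cH$ is proper whenever $\bP$ is.
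\item[(b)] In $V$, and in every generic extension of $V$ with the same reals, if $\cH$ contains a p--point then there is a decreasing sequence $\langle p_\xi:\xi\in\omega_1\rangle$ in $\bP$ with $p_\xi\in D_\xi$ for all $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the set of all sequences $t=\langle (p_\xi,g_\xi):\xi<\alpha\rangle$, with $\alpha<\omega_1$, such that:
\begin{itemize}
\item $p_\xi\in D_\xi$ and $g_\xi\in\omega^\omega$ for every $\xi<\alpha$;
\item $p_\eta\leq p_\xi$ whenever $\xi<\eta<\alpha$;
\item $\{p_\xi:\xi<\alpha\}$ has a lower bound in $\bP$.
\end{itemize}
We call the $p_\xi$ the \textit{conditions of $t$}. The set $T$ is closed under initial segments, and we regard it as a forcing notion in which longer sequences are stronger. Since the sets $D_\xi$ are dense, we have:
\begin{itemize}
\item[$(\ast)$] If $t\in T$, $p$ is a lower bound for the conditions of $t$, and $g\in\omega^\omega$, then $t^\frown(p',g)\in T$ for some $p'\leq p$.
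\end{itemize}
In particular, every node has at least two immediate successors. Consequently, if $t\not\subseteq u$ then $u$ has an extension incomparable with $t$; that is, $T$ is separative.

\medskip

Fix an injection $e:\bP\times\omega^\omega\to 2^\omega$, and call $e(p,g)$ the \textit{code} of a node of the form $t^\frown(p,g)$. We define sets $A_t\in\cK$, for $t\in T$, by recursion on the length of $t$, so that $A_u\subseteq^*A_t$ whenever $t\subseteq u$. Put $A_\emptyset=\omega$. If $t$ has limit length, use $(p)$ to choose $A_t\in\cK$ almost contained in $A_s$ for every $s\subsetneq t$.

\medskip

Suppose now that $A_t$ is given. As $\cK$ is nowhere maximal, there are sets $C^t_\sigma\in\cK$, for $\sigma\in 2^{<\omega}$, such that $C^t_\emptyset=A_t$ and each $C^t_\sigma$ is the disjoint union of $C^t_{\sigma^\frown0}$ and $C^t_{\sigma^\frown1}$. For every immediate successor $u=t^\frown(p,g)$ of $t$, with code $x$, use $(p)$ and then Fact \ref{canonical} to choose $A_u\in\cK$ such that:
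\begin{enumerate}
\item[(1)] $A_u\subseteq^* C^t_{x\restriction n}$ for all $n\in\omega$;
\item[(2)] $g$ is constant or one--to--one on $A_u$.
\end{enumerate}
This completes the recursion. We define
\[
\cH=\{X\subseteq\omega : (\exists\, t\in T)(A_t\subseteq^* X)\}.
\]
Clearly $\cH\subseteq\cK$.

\medskip

\textit{Claim 1.} If $t,u\in T$ are incomparable, then $A_t\cap A_u$ is finite. Moreover, $A_u\subseteq^*A_t$ if and only if $t\subseteq u$.

\smallskip

Distinct immediate successors of a node have distinct codes, so by (1) their sets are almost disjoint. Two incomparable nodes extend distinct immediate successors of their longest common initial segment, which proves the first assertion. If $t\not\subseteq u$, take $v\supseteq u$ incomparable with $t$. The infinite set $A_v$ is almost contained in $A_u$ and almost disjoint from $A_t$, so $A_u\not\subseteq^*A_t$.

\medskip

\textit{Claim 2.} $\cH$ is a coideal satisfying $(q)$.

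\smallskip

By $(\ast)$ and (2), for every $A\in\cH$ and $g\in\omega^\omega$ there is $u\in T$ such that $A_u\subseteq^*A$ and $g$ is constant or one--to--one on $A_u$. If $A=X\cup Y$ and $g$ is the characteristic function of $X$, then $g$ must be constant on $A_u$, so $A_u\subseteq^*X$ or $A_u\subseteq^*Y$. Hence $\cH$ is a coideal. If instead $g$ is finite--to--one on $A$, then it cannot be constant on $A_u$, so it is one--to--one on $A_u\cap A\in\cH$.

\medskip

\textit{Claim 3.} Statement (a) holds, and $T$ is $\sigma$--distributive.

\smallskip

By Claim 1, $t\mapsto A_t$ is an isomorphism between $T$ and a dense subset of $(\cH,\subseteq^*)$, so it suffices to analyze $T$. For $G$ generic over $V$ for $\bP$, let $\bQ\in V[G]$ consist of the nodes of $T$ whose conditions all lie in $G$. The union of a countable chain in $\bQ$ belongs to $V$, because $\bP$ is $\sigma$--distributive, and its conditions have a lower bound by Fact \ref{generic}(1). So this union is in $\bQ$, and $\bQ$ is $\sigma$--closed.

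The nodes of successor length are dense in $T$. For such a node $u$, with last condition $p$, put $i(u)=(p,\check u)\in\bP*\dot\bQ$. The map $i$ preserves order and incompatibility. Given $(p,\dot t)\in\bP*\dot\bQ$, Fact \ref{generic}(1) lets us strengthen $p$ so that it forces $\dot t=\check t$ for some $t\in T$ and is a lower bound for the conditions of $t$. A node $u=t^\frown(p',g)$ given by $(\ast)$ then satisfies $i(u)\leq(p,\dot t)$. Thus $i$ is a dense embedding, and (a) follows. In particular $T$ adds no new countable sequences of ordinals; being separative, it is $\sigma$--distributive.

\medskip

\textit{Claim 4.} $\cH$ satisfies $(p^w)$, and hence it is semiselective.

\smallskip

Let $A\in\cH$ and let $\cD_n$, $n\in\omega$, be dense--open in $(\cH,\subseteq)$. The sets
\[
E_n=\{u\in T:(\exists\, X\in\cD_n)(A_u\subseteq^*X)\}
\]
are open in $T$. They are also dense: given $t$, choose $X\in\cD_n$ with $X\subseteq A_t$ and $u$ with $A_u\subseteq^*X$; then $u\supseteq t$ by Claim 1. Now take $t$ with $A_t\subseteq^*A$. By Claim 3 there is $u\supseteq t$ in $\bigcap_nE_n$, and $B=A_u\cap A$ is as required by $(p^w)$. Semiselectivity follows from Claim 2 and Proposition \ref{char}.

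\medskip

It remains to prove (b). We work in $V$ or in an extension with the same reals, and hence with the same $\omega_1$. Let $\cU\subseteq\cH$ be a p--point there. For $X\in\cU$, the set
\[
T(X)=\{u\in T:A_u\subseteq^*X\}
\]
is non--empty, since $X\in\cH$.

\medskip

\textit{Claim 5.} If $X\in\cU$, $t\in T$, and every member of $T(X)$ extends $t$, then $A_t\in\cU$.

\smallskip

Otherwise $X\setminus A_t\in\cU$, and we can pick $u\in T(X\setminus A_t)\subseteq T(X)$. The infinite set $A_u$ is then both almost contained in $A_t$ and almost disjoint from it, which is absurd.

\medskip

We now construct an increasing sequence $\langle t_\alpha:\alpha\in\omega_1\rangle$ in $T$ such that $t_\alpha$ has length $\alpha$ and $A_{t_\alpha}\in\cU$. We start with $t_0=\emptyset$.

\medskip

Suppose $t=t_\alpha$ has been defined. Since $\cU$ is an ultrafilter containing $A_t$, there is $x\in2^\omega$ such that $C^t_{x\restriction n}\in\cU$ for all $n$. Since $\cU$ is a p--point, some $X\in\cU$ is almost contained in all these sets. Let $u\in T(X)$. Then $u\supseteq t$ by Claim 1, and $u\neq t$ because $A_t\not\subseteq^*C^t_{x\restriction1}$. Hence $u$ extends an immediate successor of $t$. By (1), the set attached to a successor with code different from $x$ is almost disjoint from $X$, so this successor has code $x$. As $e$ is injective, all members of $T(X)$ extend one and the same immediate successor of $t$. We call it $t_{\alpha+1}$, and Claim 5 gives $A_{t_{\alpha+1}}\in\cU$.

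\medskip

Suppose $\lambda<\omega_1$ is a limit ordinal and $t_\alpha$ has been defined for $\alpha<\lambda$. Choose $X\in\cU$ almost contained in every $A_{t_\alpha}$ with $\alpha<\lambda$, and put $t_\lambda=\bigcup_{\alpha<\lambda}t_\alpha$. By Claim 1, every member of $T(X)$ extends $t_\lambda$. Since $T(X)\neq\emptyset$, it follows that $t_\lambda\in T$, and Claim 5 gives $A_{t_\lambda}\in\cU$.

\medskip

The conditions of the nodes $t_\alpha$ form the sequence required in (b).
\end{proof}

\section{A semiselective coideal containing no p--point}\label{zfc}

\subsection{The main theorem}

For a stationary set $S\subseteq\omega_1$, let $\bP_S$ be the set of non--empty countable closed sets of ordinals contained in $S$, ordered by end--extension. This forcing notion has size $\cc$, and we use the following classical result.

\begin{proposition}\label{bhk}
(Baumgartner--Harrington--Kleinberg, \cite{BHK}). If $S\subseteq\omega_1$ is stationary, then $\bP_S$ is $\sigma$--distributive.
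\end{proposition}

\begin{theorem}\label{main}
Every nowhere maximal selective coideal, and in particular $[\omega]^\omega$, contains a semiselective coideal $\cH$ such that:
\begin{enumerate}
\item[(1)] $\cH$ contains no p--point, and hence no selective ultrafilter.
\item[(2)] Forcing with any coideal $\cG\subseteq\cH$ that satisfies $(p^w)$ destroys a stationary subset of $\omega_1$. In particular, $\cH$ is not proper.
\item[(3)] $\cH$ contains no coideal with property $(p)$, and hence no selective coideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $S\subseteq\omega_1$ such that both $S$ and $\omega_1\setminus S$ are stationary. Let $\cH$ be given by Theorem \ref{rep} for $\bP_S$ and the dense--open sets $D_\xi=\{p\in\bP_S:\max p>\xi\}$. The union of a decreasing sequence $\langle p_\xi:\xi\in\omega_1\rangle$ with $p_\xi\in D_\xi$ is a closed unbounded subset of $\omega_1$ contained in $S$. There is no such set in $V$, so Theorem \ref{rep}(b) gives (1).

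\medskip

Let $\cG\subseteq\cH$ be a coideal with $(p^w)$. By Fact \ref{generic}(2), forcing with $(\cG,\subseteq^*)$ adds no reals and adds a p--point contained in $\cH$. By Theorem \ref{rep}(b), $\omega_1\setminus S$ is not stationary in this extension, which proves (2). Finally, a coideal with $(p)$ satisfies $(p^w)$ and is proper, so (3) follows from (2).
\end{proof}

It is consistent that there are no p--points at all (see \cite[Chapter VI]{Shelah}), and in that case (1) holds trivially. Statement (3) is a strengthening of (1) which has content in every model.

\medskip

Theorem \ref{main} refutes \cite[Theorem 6.1]{CDH}, so we indicate the step at which the argument given there fails. At the end of \cite[Subsection 6.1]{CDH}, a semiselective coideal is argued to be proper by taking a countable model $M\prec H(\theta)$ and a set $B$ which diagonalizes the dense--open sets $\cD\in M$. Such a set $B$ is almost contained in a member of each $\cD$, but this member need not belong to $M$, so $B$ need not be $M$--generic. By Theorem \ref{main}(2), properness can indeed fail, and the preservation theorems for proper iterations are then unavailable.

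\subsection{Other classes of ultrafilters}

Selective ultrafilters are q--points as well as p--points. Moreover, every p--point $\cU$ is \textit{discrete} in the sense of Baumgartner \cite{Baumgartner}: for every $f:\omega\to2^\omega$ there is $X\in\cU$ such that $f[X]$ is discrete. We show next that Theorem \ref{main}(1) cannot be proved for either of these classes. Thus it cannot be proved for the larger classes of rapid ultrafilters and of nowhere dense ultrafilters.

\begin{proposition}\label{sharp}
Suppose $\mathrm{CH}$ holds. Then every semiselective coideal contains a discrete q--point.
\end{proposition}

\begin{proof}
Let $\cH$ be semiselective. Given $f:\omega\to2^\omega$, call $Y\in\cH$ \textit{$f$--convergent} if $\langle f(k):k\in Y\rangle$ converges to some $x$, and $f[Y]$ either equals $\{x\}$ or omits $x$. In this case $f[Y]$ is discrete. Every member of $\cH$ has an $f$--convergent subset in $\cH$. To see this, apply $(p^w)$ to the dense--open sets $\{N\in\cH: k\mapsto f(k)\rest n \text{ is constant on }N\}$, and then split the resulting set according to whether or not $f(k)$ equals the limit.

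\medskip

If some $A\in\cH$ cannot be split into two members of $\cH$, then $\{X\subseteq\omega:X\cap A\in\cH\}$ is an ultrafilter contained in $\cH$. It is a q--point by $(q)$, and it is discrete by the previous paragraph. So we may assume that $\cH$ is nowhere maximal.

\medskip

Using $\mathrm{CH}$, we build the ultrafilter as the union of an increasing $\omega_1$--chain of countably generated filters contained in $\cH$, starting from the cofinite filter. At a successor step we have a decreasing base $\{F_n\}_{n\in\omega}\subseteq\cH$, and we may add any set $X$ such that $X\cap F_n\in\cH$ for infinitely many $n$. For any subset of $\omega$, either it or its complement can be added. It is therefore enough to prove the following two claims.

\medskip

\textit{Claim 1.} For every finite--to--one $g:\omega\to\omega$, we can add a set on which $g$ is one--to--one.

\smallskip

Choose $Y_n\in\cH\rest F_n$ on which $g$ is one--to--one. We construct decreasing sequences of sets $R_k\subseteq\omega$ and of infinite sets $N_k\subseteq\omega$, starting with $R_0=N_0=\omega$, so that $Y_n\cap g^{-1}[R_k]\in\cH$ for all $n\in N_k$. Let $n_k=\min N_k$. Since $\cH$ is nowhere maximal and $g$ is one--to--one on $Y_{n_k}$, we can split $R_k$ into two pieces whose preimages both meet $Y_{n_k}$ in a member of $\cH$. One of these pieces, which we call $R_{k+1}$, satisfies $Y_n\cap g^{-1}[R_{k+1}]\in\cH$ for all $n$ in some infinite set $N_{k+1}\subseteq N_k\setminus\{n_k\}$. Then $X=\bigcup_k\big(Y_{n_k}\cap g^{-1}[R_k\setminus R_{k+1}]\big)$ is as required.

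\medskip

\textit{Claim 2.} For every $f:\omega\to2^\omega$, we can add a set whose image under $f$ is discrete.

\smallskip

Choose an $f$--convergent $Y_n\in\cH\rest F_n$, with limit $x_n$. There is an infinite $N\subseteq\omega$ such that the points $x_n$, $n\in N$, either form a discrete set of pairwise distinct points or are all equal to some $x$. In the first case, choose pairwise disjoint open sets $W_n\ni x_n$, and remove finitely many elements from $Y_n$ so that $f[Y_n]\subseteq W_n$. In the second case, shrink $N$ so that either $f[Y_n]=\{x\}$ for all $n\in N$, or $x\notin f[Y_n]$ for all $n\in N$; then remove finitely many elements from $Y_n$ so that $f[Y_n]$ lies within distance $2^{-n}$ of $x$. In both cases $X=\bigcup_{n\in N}Y_n$ is as required.
\end{proof}

\section{Proper semiselective coideals}\label{proper}

In view of Theorem \ref{main}(2), it is natural to ask whether \cite[Theorem 6.1]{CDH} becomes true when restricted to proper coideals. We show in this section that it does, but only in the presence of large cardinals, and never together with $\mathrm{CH}$.

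\subsection{Proper coideals containing no p--point}

\begin{theorem}\label{lower}
Suppose that $2^{\aleph_0}<2^{\aleph_1}$, or that $\omega_2$ is not weakly compact in $L$. Then every nowhere maximal selective coideal contains a proper semiselective coideal which contains no p--point.
\end{theorem}

For the proof we need suitable forcing notions to which Theorem \ref{rep} can be applied. Let us say that $\bP$ is \textit{obstructed} if it has dense--open subsets $D_\xi$, $\xi\in\omega_1$, for which there is no decreasing sequence $\langle p_\xi:\xi\in\omega_1\rangle$ with $p_\xi\in D_\xi$. The two lemmas below are known arguments, which we include in order to verify distributivity and the size of the forcing notions. The first uses Shelah's forcing for uniformizing a coloring of a ladder system (see \cite{Shelah}). The second is Moore's proof in \cite{Moore} that the Mapping Reflection Principle refutes $\square(\omega_2)$, rewritten for sets of ordinals.

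\medskip

In both lemmas we use the following standard criterion. Suppose that for every countable $M\prec H(\theta)$ containing the relevant parameters, with $\theta$ large, and every $p\in\bP\cap M$, there is a decreasing sequence in $\bP\cap M$ which starts with $p$, meets every dense--open set belonging to $M$, and has a lower bound. Then $\bP$ is proper and $\sigma$--distributive.

\begin{lemma}\label{ladder}
If $2^{\aleph_0}<2^{\aleph_1}$, then there is an obstructed, proper, $\sigma$--distributive forcing notion of size $\cc$.
\end{lemma}

\begin{proof}
For each countable limit ordinal $\delta$, fix a cofinal set $L_\delta\subseteq\delta$ of order type $\omega$. Define $F:2^{<\omega_1}\to2$ by putting $F(s)=1$ if and only if $\dom s$ is a limit ordinal $\delta$ and $s$ is eventually $0$ on $L_\delta$. By the theorem of Devlin and Shelah \cite{DS}, the hypothesis gives $c:\omega_1\to2$ such that $\{\delta:F(f\rest\delta)=c(\delta)\}$ is stationary for every $f:\omega_1\to2$. Consequently, no $f:\omega_1\to 2$ is eventually equal to $c(\delta)$ on $L_\delta$ for every limit $\delta$.

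\medskip

Let $\bP$ be the set of functions $p:\alpha\to2$, with $\alpha<\omega_1$, which are eventually equal to $c(\delta)$ on $L_\delta$ for every limit $\delta\leq\alpha$. We order $\bP$ by extension.

If $p\in\bP$, $\dom p\leq\beta<\omega_1$, and $a$ is a finite partial function from $\beta\setminus\dom p$ to $2$, then $p\cup a$ extends to a condition with domain $\beta$. This is proved by induction on $\beta$, and only the case of a limit $\beta>\dom p$ needs an argument. Choose an increasing sequence $\{\beta_n\}_{n\in\omega}$ cofinal in $\beta$ with $\dom(p\cup a)\subseteq\beta_0$. Extend $p\cup a$ to a condition with domain $\beta_0$, and then pass from $\beta_n$ to $\beta_{n+1}$ prescribing the value $c(\beta)$ on the finite set $L_\beta\cap[\beta_n,\beta_{n+1})$. The union is the desired condition. It follows that the sets $D_\xi=\{p:\xi\in\dom p\}$ are dense--open, and by the choice of $c$ they witness that $\bP$ is obstructed.

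\medskip

Let $M$ be as in the criterion, and put $\delta=M\cap\omega_1$. Let $p\in\bP\cap M$, and let $D\in M$ be dense--open. There is a function $h\in M$ which assigns to each finite partial function $a$ from $\omega_1\setminus\dom p$ to $2$ a condition $h(a)\in D$ extending $p\cup a$. By elementarity there is $\gamma$ with $\dom p<\gamma<\delta$ such that $\dom h(a)<\gamma$ whenever $\dom a\subseteq\gamma$. Let $a$ be constant with value $c(\delta)$ on the finite set $L_\delta\cap[\dom p,\gamma)$. Then $q=h(a)$ belongs to $D\cap M$, extends $p$, and equals $c(\delta)$ on $L_\delta\cap(\dom q\setminus\dom p)$.

Repeating this step for all dense--open sets in $M$, we obtain a decreasing sequence whose union has domain $\delta$ and is eventually equal to $c(\delta)$ on $L_\delta$. This union is a condition, so the criterion applies.
\end{proof}

Recall that a \textit{$\square(\omega_2)$--sequence} assigns to each limit ordinal $\delta<\omega_2$ a closed unbounded set $C_\delta\subseteq\delta$ in such a way that:
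\begin{enumerate}
\item[(i)] $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma<\delta$ is a limit point of $C_\delta$;
\item[(ii)] there is no closed unbounded $C\subseteq\omega_2$ such that $C_\gamma=C\cap\gamma$ for every limit point $\gamma<\omega_2$ of $C$.
\end{enumerate}
By a theorem of Todorcevic \cite{Todorcevic-pairs}, such a sequence exists unless $\omega_2$ is weakly compact in $L$.

\begin{lemma}\label{square}
If there is a $\square(\omega_2)$--sequence, then there is an obstructed, proper, $\sigma$--distributive forcing notion of size at most $\aleph_2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $\bP$ be the set of non--empty countable closed sets $p\subseteq\omega_2$ such that $p\cap C_\gamma$ is bounded in $\gamma$ for every limit point $\gamma$ of $p$. We order $\bP$ by end--extension. Note that $p\cup\{\eta\}\in\bP$ whenever $p\in\bP$ and $\max p<\eta<\omega_2$. Let $M$ be as in the criterion, and put $\delta=\sup(M\cap\omega_2)$.

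\medskip

\textit{Claim.} If $p\in\bP\cap M$ and $D\in M$ is dense--open, then there is $q\leq p$ in $D\cap M$ such that $(q\setminus p)\cap C_\delta=\emptyset$.

\smallskip

Take $h\in M$ which assigns to each $\eta$ with $\max p<\eta<\omega_2$ a condition $h(\eta)\leq p\cup\{\eta\}$ in $D$. Let $E\in M$ be the set of all $\gamma<\omega_2$ of cofinality $\omega$, above $\max p$, such that $\max h(\eta)<\gamma$ whenever $\max p<\eta<\gamma$. This set is unbounded and closed under suprema of increasing $\omega$--sequences. Let $E'$ be the set of members of $E$ that are limit points of $E$; it is unbounded as well.

Suppose that $E\cap M\subseteq C_\delta$. Every $\gamma\in E'\cap M$ is the supremum of an increasing $\omega$--sequence from $E\cap M$, so it is a limit point of $C_\delta$, and $C_\gamma=C_\delta\cap\gamma$. Hence $C_\gamma=C_{\gamma'}\cap\gamma$ for all $\gamma<\gamma'$ in $E'\cap M$, and by elementarity for all $\gamma<\gamma'$ in $E'$. In view of (i), the set $C=\bigcup_{\gamma\in E'}C_\gamma$ then contradicts (ii).

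So there is $\gamma\in(E\cap M)\setminus C_\delta$. Since $C_\delta$ is closed and $M\cap\gamma$ is cofinal in $\gamma$, we can choose $\eta\in M$ with $\max p<\eta<\gamma$ and $C_\delta\cap[\eta,\gamma)=\emptyset$. The condition $q=h(\eta)$ satisfies $q\setminus p\subseteq[\eta,\gamma)$, which proves the claim.

\medskip

Starting from any $p_0\in\bP\cap M$, the claim yields a decreasing sequence $\{p_n\}_{n\in\omega}$ in $\bP\cap M$ which meets all dense--open sets of $M$ and satisfies $p_n\cap C_\delta\subseteq p_0$. By density, $\sup_n\max p_n=\delta$. Hence $\bigcup_np_n\cup\{\delta\}$ is a condition below every $p_n$, and the criterion applies.

\medskip

Let $D_\xi$ be the open set of conditions of order type greater than $\xi$. It is dense, by induction on $\xi<\omega_1$: by distributivity any condition has an extension in $\bigcap_{\eta<\xi}D_\eta$, and we then add one more point. Suppose that $\langle p_\xi:\xi\in\omega_1\rangle$ is decreasing and $p_\xi\in D_\xi$. Then $Z=\bigcup_\xi p_\xi$ has order type $\omega_1$ and is closed in its supremum $\beta<\omega_2$. Since $\beta$ has uncountable cofinality, $Z\cap C_\beta$ has a limit point $\gamma<\beta$. By (i), $Z\cap C_\gamma$ is unbounded in $\gamma$. This is impossible, because $Z\cap(\gamma+1)$ is an initial segment of some $p_\xi$. Thus $\bP$ is obstructed.
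\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Theorem \ref{rep}, it suffices to find an obstructed, proper, $\sigma$--distributive forcing notion of size at most $\cc$. If $2^{\aleph_0}<2^{\aleph_1}$, we use Lemma \ref{ladder}. Otherwise $\cc\geq\aleph_2$, so $\aleph_2^{\aleph_0}=\cc$; moreover $\omega_2$ is not weakly compact in $L$, so Lemma \ref{square} applies.
\end{proof}

In particular, there is a proper semiselective coideal without p--points in every model in which $\omega_2=\omega_2^L$. Hence no iteration over $L$ that preserves $\omega_1$ and $\omega_2$ can establish even the restricted form of \cite[Theorem 6.1]{CDH}.

\subsection{The consistency result}

A cardinal $\kappa$ is \textit{totally indescribable} if, whenever $1\leq n<\omega$, $A_1,\ldots,A_k\subseteq V_\kappa$, and $V_{\kappa+n}\models\varphi(A_1,\ldots,A_k)$ for a first--order formula $\varphi$, there is $\alpha<\kappa$ such that $V_{\alpha+n}\models\varphi(A_1\cap V_\alpha,\ldots,A_k\cap V_\alpha)$. Such a cardinal is Mahlo, and $\alpha$ can always be chosen inaccessible and inside a prescribed closed unbounded subset of $\kappa$ (see \cite[Section 6]{Kanamori}).

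\begin{theorem}\label{upper}
If there is a totally indescribable cardinal, then there is a generic extension in which every proper semiselective coideal contains a selective ultrafilter.
\end{theorem}

We follow the plan of \cite[Section 6]{CDH}, where ultrafilters are added along an iteration and then preserved. Indescribability is used to reflect properness, as is done for forcing axioms in \cite{NS}, and lottery sums in the sense of Hamkins \cite{Hamkins} take the place of a diamond sequence. The preservation result that we need is the following.

\begin{proposition}\label{preservation}
(Shelah, Blass--Shelah; see \cite[Corollary 21.13]{Halbeisen}). Let $\cU$ be a selective ultrafilter, and consider a countable support iteration of proper forcing notions, each of which is forced to add no reals. Then $\cU$ generates a selective ultrafilter in the resulting extension.
\end{proposition}

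The iteration as a whole may add reals. However, it is $\omega^\omega$--bounding \cite[Chapter VI]{Shelah} and it preserves p--points \cite[Theorem 4.1]{BS}, and these two properties give the conclusion.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\kappa$ be totally indescribable. Define a countable support iteration $(\bP_\alpha,\dot\bQ_\alpha:\alpha<\kappa)$ by letting $\dot\bQ_\alpha$ name the disjoint union, with a new greatest element, of the orders $(\cG,\subseteq^*)$, where $\cG$ ranges over all proper semiselective coideals of the extension by $\bP_\alpha$. There is at least one such coideal, namely $[\omega]^\omega$. Each $\dot\bQ_\alpha$ is forced to be proper and to add no reals.

We represent conditions by countable partial functions whose values are names of least possible rank. Since $\kappa$ is Mahlo, $\bP_\alpha\in V_\kappa$ for all $\alpha<\kappa$, the limit $\bP_\kappa\subseteq V_\kappa$ has the $\kappa$--chain condition, and there is a closed unbounded set $C\subseteq\kappa$ such that $\bP_\kappa\cap V_\alpha=\bP_\alpha$ for every inaccessible $\alpha\in C$.

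\medskip

Suppose that $p\in\bP_\kappa$ forces that $\dot\cH$ is a proper semiselective coideal. By the chain condition, every nice name for a subset of $\omega$ belongs to $V_\kappa$. We may thus assume that $\dot\cH$ consists of pairs $(\dot X,q)$, with $\dot X$ a nice name and $q\in\bP_\kappa$, so that $\dot\cH\subseteq V_\kappa$.

\medskip

Properness of a forcing notion can be stated in terms of countable families of conditions and of dense sets. Hence the assertion that a given $\cG$ is a proper semiselective coideal has all its quantifiers bounded by $V_{\omega+k}$, for a fixed $k\in\omega$. If $\alpha$ is inaccessible and $\mathbb R\subseteq V_\alpha$ is a forcing notion, then the elements of $V_{\omega+k}$ of an extension by $\mathbb R$ have names in $V_{\alpha+m}$, where $m$ depends only on $k$. Therefore there are $n\in\omega$ and a single formula which, for all such $\alpha$ and $\mathbb R$, all $r\in\mathbb R$ and all $\mathbb R$--names $\dot\cG\subseteq V_\alpha$, expresses in $V_{\alpha+n}$ that $r$ forces $\dot\cG$ to be a proper semiselective coideal.

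\medskip

By indescribability there is an inaccessible $\alpha\in C$, with $p\in V_\alpha$, such that $\dot\cH_\alpha=\dot\cH\cap V_\alpha$ is a $\bP_\alpha$--name and
\[
p\Vdash_{\bP_\alpha}\dot\cH_\alpha\text{ is a proper semiselective coideal}.
\]
The support of $p$ is contained in $\alpha$. So we can extend $p$ to a condition $p'$ whose coordinate $\alpha$ chooses the summand $(\dot\cH_\alpha,\subseteq^*)$ of $\dot\bQ_\alpha$.

\medskip

Let $G$ be generic for $\bP_\kappa$ with $p'\in G$, and let $\cH$ and $\cH_\alpha$ be the interpretations of $\dot\cH$ and $\dot\cH_\alpha$. Then $\cH_\alpha\subseteq\cH$, because $\dot\cH_\alpha\subseteq\dot\cH$. By Fact \ref{generic}(2), the model $V[G_{\alpha+1}]$ has a selective ultrafilter $\cU\subseteq\cH_\alpha$. Over this model, the rest of the iteration is equivalent to a countable support iteration of proper forcing notions that add no reals. By Proposition \ref{preservation}, $\cU$ generates a selective ultrafilter in $V[G]$, and this ultrafilter is contained in $\cH$ since $\cH$ is closed under supersets.

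We have shown that every condition forcing $\dot\cH$ to be a proper semiselective coideal has an extension forcing $\dot\cH$ to contain a selective ultrafilter. The theorem follows.
\end{proof}

\begin{corollary}\label{strength}
Consider the statement that every proper semiselective coideal contains a selective ultrafilter. It implies that $2^{\aleph_0}=2^{\aleph_1}$ and that $\omega_2$ is weakly compact in $L$, and it is consistent relative to a totally indescribable cardinal. The same is true with p--points in place of selective ultrafilters.
\end{corollary}

\begin{proof}
Combine Theorems \ref{lower} and \ref{upper} with the fact that selective ultrafilters are p--points.
\end{proof}

We finish with two questions that our arguments leave open.

\begin{question}
Is a weakly compact cardinal sufficient for the consistency of the statement in Corollary \ref{strength}?
\end{question}

\begin{question}
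Is it consistent, relative to large cardinals, that a semiselective coideal $\cH$ contains a selective ultrafilter whenever $(\cH,\subseteq^*)$ preserves stationary subsets of $\omega_1$?
\end{question}

\end{document}
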